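\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\cO{\mathcal O}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cH{\mathcal H}
\newcommand\tA{{}^t\!A}

\title{\bf Pluricapacity and Kolmogorov widths of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} For a convex body $K$ in a bounded convex domain $D$ of $\R^{N+1}$, we find the exact rate of decay of the Kolmogorov widths, and the asymptotics of the $\eps$-entropy, of the bounded harmonic functions on $D$ restricted to $K$. The constant is the Monge-Amp\`ere capacity of a dual condenser in the complex null cone. The result extends to all homogeneous elliptic square systems with constant coefficients. In dimension at least three, an exact rate need not exist when $D$ is a ball and $K$ is the closure of a star-shaped domain.
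\medskip

\noindent\emph{MSC 2020 numbers} -- \emph{Primary}: 41A46 -- \emph{Secondary}: 31B05 -- 32A26 -- 32U20 -- 35E20 -- 47B06

\section{Introduction}

Let $D$ be a bounded domain of $\R^{N+1}$, $K\subset D$ a compact set with non-empty interior, and $d_n(K,D)$ the $n$-th Kolmogorov width, in $\mathcal C(K)$, of the set of harmonic functions of modulus at most $1$ in $D$. The numbers $-\log d_n(K,D)$ are of order $n^{1/N}$. For concentric balls of radii $r<R$, spherical harmonics give:
\begin{equation}\label{balls}
-\log d_n(K,D)\sim (N!\,n/2)^{1/N}\log (R/r)\,.
\end{equation}
Kolmogorov's problem for harmonic functions is to decide whether the limit
\begin{equation}\label{problem}
\lim_{n\to\infty} n^{-1/N}\log d_n(K,D)
\end{equation}
exists, and to find its value.

For holomorphic functions, this question goes back to the work of Kolmogorov on $\eps$-entropy (see \cite{KT}). The answer is given by the Green capacity in one variable (see \cite{Widom}), and by the Monge-Amp\`ere capacity in several variables. The latter result is due to Zakharyuta and Nivoche (\cite{Zak}, \cite{Niv}); new proofs and extensions are in \cite{BN} and \cite{Fin}.

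Harmonic functions do not form an algebra, and those proofs do not apply to them when $N\geq2$. Zahariuta and Skiba \cite{ZS}, for whom \eqref{problem} was already an old problem, solved it for confocal spheroids of $\R^3$, by means of asymptotics of Legendre functions. To our knowledge, balls and spheroids were, up to Kelvin transforms, the only cases settled for $N\geq 2$. Upper estimates, with no exact constant, are available even for rough coefficients (\cite{BL}, \cite{HMP}).
\smallskip

Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LQR} transferred the Zakharyuta-Nivoche formula to composition operators. They compare the operator, from both sides, with restriction maps of holomorphic functions; a truncation makes the losses invisible at the exponential scale, and a non-thinness argument identifies the two resulting capacities. We carry out this plan for the \emph{adjoint} of the restriction of harmonic functions. Put:
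\[
Q=\{\zeta\in\C^{N+1}\,;\ \zeta\cdot\zeta=0\}\,,\qquad E^*=\{\zeta\in\C^{N+1}\,;\ \zeta\cdot x\neq1\text{ for all }x\in E\}\,,
\]
where the dot product is bilinear. We prove (Theorem~\ref{main}) that, for \emph{all convex} $K$ and $D$, with the origin interior to $K$:
\begin{equation}\label{answer}
\lim_{n\to\infty} n^{-1/N}\log d_n(K,D)=-2\pi\bigg(\frac{N!}{{\rm Cap}\,(D^*\cap Q,\,K^*\cap Q)}\bigg)^{1/N},
\end{equation}
where ${\rm Cap}$ is the Monge-Amp\`ere capacity on $Q$. In $\R^3$, this is the capacity of the set of oriented lines missing $D$, relative to the set of oriented lines missing $K$. The same formula holds for homogeneous elliptic square systems, with $Q$ replaced by the characteristic cone, counted with multiplicities.

We also show (Theorem~\ref{counter}) that, for $N\geq2$, the problem has a negative answer in general: the limit \eqref{problem} can fail to exist when $D$ is a ball and $K$ is the closure of a star-shaped domain. We do not decide whether it exists for all smoothly bounded non-convex pairs.

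The duality we use is that of Fantappi\`e, Martineau and Aizenberg (see \cite{APS}). Its link with homogeneous differential systems is known (see Henkin and Polyakov \cite{HP}), as is the link between harmonic functions in $\R^3$ and the complex surface of oriented lines (Whittaker's formula; see \cite{Hit}).

\section{Notations and background}

All spaces are complex, $\|\,.\,\|_E$ is the sup-norm on $E$, and $C$ is a constant which may change from line to line. We write $x=(x_0,x')\in\R\times\R^N$ and $\zeta=(\zeta_0,\zeta')\in\C\times\C^N$, with $N\geq1$.

\subsection{Elliptic systems}

We fix a $p\times p$ matrix $A(\zeta)$ of homogeneous polynomials of the same degree $m\geq1$, such that $P=\det A$ has no real zero other than $0$. A \emph{solution} is a smooth $\C^p$-valued map $u$ with $A(\partial)u=0$. We denote by $\cH^\infty(D)$ the space of bounded solutions in $D$, and by:
\[
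J=J_{K,D}\colon\cH^\infty(D)\to\mathcal C(K)^p
\]
the restriction map, which is compact. For the Laplacian, $p=1$ and $A(\zeta)=\zeta\cdot\zeta$.

The components of a solution are annihilated by $P(\partial)$, which has a fundamental solution analytic off the origin. Hence, if $E$ is a compact convex subset of an open set $O\subseteq\R^{N+1}$, the solutions in $O$ extend holomorphically to a fixed complex neighbourhood $G$ of $E$, with:
\begin{equation}\label{analytic}
\|u\|_G\leq C\,\|u\|_{L^2(O)}\,.
\end{equation}

Let $V_1,\dots,V_q$ be the irreducible components of the cone $V=\{P=0\}$, and $m_1,\dots,m_q$ their multiplicities in $P$.

\subsection{Dual complements}

The set $E^*$ decreases when $E$ increases, and $(\lambda E)^*=\lambda^{-1}E^*$. In particular $E^*$ is star-shaped if $E$ is.

A \emph{convex condenser} is a pair $(K,D)$, where $D\subset\R^{N+1}$ is bounded, open and convex, and $K\subset D$ is compact and convex, with non-empty interior. We always take the origin in the interior of $K$.

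\begin{lemma}\label{compact}
For a convex condenser, $K^*\cap V$ is bounded and $D^*\cap V$ is a compact subset of it.
\end{lemma}
\begin{proof}
By ellipticity, a point $\zeta\in V\setminus\{0\}$ is not a complex multiple of a real vector, so $x\mapsto\zeta\cdot x$ maps $\R^{N+1}$ onto $\C$. By compactness of the unit sphere of $V$, the set $\zeta\cdot K$ contains the disk of center $0$ and radius $|\zeta|/C$. This gives the first assertion. Surjectivity also shows that if $\zeta\in V$ and $1\in\zeta\cdot D$, the same holds near $\zeta$. Hence $D^*\cap V$ is closed.
\end{proof}

Let $\Phi(\zeta,x)=(1-\zeta\cdot x)^{-1}$. We pair a germ $u$ at $0$ with the polynomials by:
\[
\langle u,\zeta^\alpha\rangle=\partial^\alpha u(0)/|\alpha|!\,,
\]
and we sum over the components in the vector-valued case. Testing on monomials, and using the homogeneity of $A$, we get, for polynomial $F$:
\begin{equation}\label{pairing}
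\langle\Phi(\zeta,\cdot),F\rangle=F(\zeta)\,,\qquad\text{and}\qquad\langle u,\tA F\rangle=0\ \text{ if $u$ is a solution.}
\end{equation}
We only need the following part of the Martineau-Aizenberg theorem.

\begin{lemma}\label{fanta}
Let $E\subset\R^{N+1}$ be compact and convex, with $0\in E$.

$1)$ $E^*$ is an open neighbourhood of $0$ which contains the polynomial hull of each of its compact subsets. Hence $E^*$ is Stein, and the polynomials are dense in $\cO(E^*)$.

$2)$ For each complex neighbourhood $G$ of $E$, there is a compact set $\Sigma\subset E^*$ such that, for $u\in H^\infty(G)$ and polynomial $F$:
\[
|\langle u,F\rangle|\leq C\,\|u\|_G\,\|F\|_\Sigma\,.
\]
The pairing thus extends to $F\in\cO(E^*)$, and $\langle u,\Phi(\cdot,x)\rangle=u(x)$ for $x\in E$.
\end{lemma}
\begin{proof}
1) If $\Sigma\subset E^*$ is compact, the compact set $Z=\{\zeta\cdot x\,;\ \zeta\in\Sigma,\ x\in E\}$ misses $[1,\infty)$. So there is a polynomial $h$ of one variable with $|h(1)|>\|h\|_Z$. If $\eta\cdot x=1$ for some $x\in E$, then $\zeta\mapsto h(\zeta\cdot x)$ separates $\eta$ from $\Sigma$. Density follows from the Oka-Weil theorem.

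2) Take a smooth convex domain $G_0=\{r<0\}$ with $E\subset G_0\Subset G$. For $z\in\partial G_0$, put $s(z)=r'(z)/(r'(z)\cdot z)$, where $r'=(\partial r/\partial z_k)_k$. By convexity, $s(z)\cdot x\neq1$ for $x\in G_0$, so $s(\partial G_0)\subset E^*$. Leray's formula provides a complex measure $\omega$, depending only on $G_0$, such that:
\[
u(x)=\int_{\partial G_0}u(z)\,\Phi\big(s(z),x\big)^{N+1}\,d\omega(z)\,,\qquad x\in G_0\,.
\]
The operator $\Lambda=\prod_{k=1}^N(1+k^{-1}\zeta\cdot\partial_\zeta)$ sends $\Phi$ to $\Phi^{N+1}$. Therefore the functional $F\mapsto\int u\,(\Lambda F)\circ s\,d\omega$ takes the value $u(x)$ at $\Phi(\cdot,x)$. Expanding at $x=0$, we see that it equals $\langle u,\cdot\rangle$ on monomials. Any compact neighbourhood $\Sigma$ of $s(\partial G_0)$ in $E^*$ is then suitable.
\end{proof}

\subsection{$s$-numbers and entropy}

Let $T$ be a compact operator between Banach spaces. We denote by $a_n(T)$ its approximation numbers. The $n$-th width and the $\eps$-entropy (the natural logarithm of the covering number) of the image of the unit ball are $d_n(T)$ and $H_\eps(T)$. The Gelfand number $c_n(T)$ is the infimum of the norms of $T$ on closed subspaces of codimension $<n$. We have (see \cite{CS}):
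\begin{equation}\label{snumbers}
\max(c_n,d_n)\leq a_n\leq\sqrt{2n}\,\min(c_n,d_n)\,,\qquad c_n(T^*)=d_n(T)\,.
\end{equation}
Let $\nu_T(t)$ be the number of $n$ such that $c_n(T)>\e^{-t}$, and:
\[
\delta^-(T)=\liminf_{t\to\infty}\frac{N!\,\nu_T(t)}{t^N}\,,\qquad\delta^+(T)=\limsup_{t\to\infty}\frac{N!\,\nu_T(t)}{t^N}\,.
\]
We write $\delta(T)$ for their common value, if any. These are also the lower and upper limits of $N!\,n/|\log c_n(T)|^N$. By \eqref{snumbers}, we may replace $c_n$ there by $a_n$ or $d_n$, and $\delta^\pm(T^*)=\delta^\pm(T)$. The parameters of \cite{LQR} are $\beta_N^\pm=\exp[-(N!/\delta^\pm)^{1/N}]$.

For a bounded operator $B$, the definition of $c_n$ gives:
\begin{equation}\label{compare}
\|Tx\|\leq a\|T'Bx\|+b\|x\|\ \text{ for all }x\quad\Longrightarrow\quad c_n(T)\leq a\|B\|\,c_n(T')+b\,.
\end{equation}
The next lemma is of a classical kind, going back to Mityagin and to Levin and Tikhomirov (see \cite{Zak}).

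\begin{lemma}\label{entropy}
Assume that $\delta^+(T)$ and $\delta^+(T')$ are finite. Then:

$1)$ $\delta^-(T)+\delta^-(T')\leq\delta^-(T\oplus T')\leq\delta^+(T\oplus T')\leq\delta^+(T)+\delta^+(T')$;

$2)$ $\delta(T)$ exists and equals $\delta$ if and only if $H_\eps(T)/|\log\eps|^{N+1}\to2\delta/(N+1)!$ as $\eps\to0$.
\end{lemma}
\begin{proof}
For $t$ large, there is $T_0$ of rank $r=O(t^N)$ with $\|T-T_0\|\leq\e^{-2t}$. Auerbach bases of its range and of the quotient by its kernel give an operator $T_1$ on the Euclidean space $\C^r$, and factorizations $T_0=UT_1W$ and $T_1=U'T_0W'$ whose outer factors have norm $\leq2\sqrt r$. By \eqref{compare}:
\[
\nu_{T_1}(s-C\log t)\leq\nu_T(s)\leq\nu_{T_1}(s+C\log t)\,,\qquad0\leq s\leq t\,,
\]
and the entropies at level $\e^{-s}$ satisfy the same inequalities. In Euclidean spaces, $\nu$ is additive under orthogonal sums, which gives 1). Moreover, by a volume count, $H_{\e^{-s}}(T_1)=2\int_{-\infty}^s\nu_{T_1}+O(r)$. Hence:
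\[
H_{\e^{-t}}(T)=2\int_0^t\nu_T(s)\,ds+O(t^N\log t)\,,
\]
and 2) follows because $\nu_T$ is monotone.
\end{proof}

\section{Pluripotential theory}

\subsection{Monge-Amp\`ere capacity}

Let $M$ be a complex manifold of dimension $N$, and $dd^c=2i\partial\bar\partial$. For a Borel set $S\subseteq M$, we put:
\[
{\rm Cap}\,(S,M)=\sup\int_S(dd^cv)^N\,,\qquad\tau(S,M)=(2\pi)^{-N}{\rm Cap}\,(S,M)\,,
\]
where $v$ runs over the plurisubharmonic ({\it psh}) functions on $M$ with $-1\leq v\leq0$ (\cite{BT}). This quantity increases with $S$, decreases when $M$ increases, and is inner regular. It does not change if a nowhere dense analytic subset is removed from $M$ and $S$, since bounded {\it psh} functions extend across such a set and their Monge-Amp\`ere measures do not charge it.

We call \emph{admissible} a relatively compact, smooth, strictly pseudoconvex domain $Y$ of a Stein manifold. For $S\subset Y$ compact, let $u_{S,Y}$ be the regularized upper envelope of the {\it psh} functions $v\leq0$ on $Y$ with $v\leq-1$ on $S$. It tends to $0$ at $\partial Y$, and $(dd^cu_{S,Y})^N$ is carried by $S$ and has finite mass, equal to ${\rm Cap}\,(S,Y)$ (\cite{BT}).

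\begin{lemma}\label{exhaust}
If $S$ is a compact subset of a connected Stein manifold $M$, and if the admissible domains $Y_k$ increase to $M$, then $\tau(S,Y_k)$ decreases to $\tau(S,M)$.
\end{lemma}
\begin{proof}
The functions $u_{S,Y_k}$ decrease to a {\it psh} function $v$ on $M$, with $-1\leq v\leq0$. Their Monge-Amp\`ere measures are carried by $S$ and converge weakly to $(dd^cv)^N$. Hence $\lim_k{\rm Cap}\,(S,Y_k)=\int_S(dd^cv)^N\leq{\rm Cap}\,(S,M)$. The other inequality is clear.
\end{proof}

\subsection{The Zakharyuta-Nivoche formula}

\begin{theorem}[Zakharyuta, Nivoche, Bandtlow-Nivoche, Finski]\label{ZN}
Let $Y$ be an admissible domain of dimension $N$, and $S$ a non-pluripolar compact subset of $Y$. Then the restriction map $\cR_{S,Y}\colon H^\infty(Y)\to\mathcal C(S)$ satisfies $\delta(\cR_{S,Y})=\tau(S,Y)$.
\end{theorem}

For $Y\subset\C^N$, this is contained in \cite[Theorem~1.1]{BN}; that case will suffice for the Laplacian. For Stein manifolds, it is proved in terms of entropy in \cite[Theorem~1.1 and the remark following it]{Fin}. Lemma~\ref{entropy} converts one form into the other, since Taylor expansions at finitely many points show that $\delta^+(\cR_{S,Y})<\infty$.

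\subsection{The dual condenser}

\begin{definition}
The \emph{characteristic capacity} of a convex condenser is:
\[
\tau_P(K,D)=\sum_{j=1}^qm_j\,\tau\big(D^*\cap V_j^{\rm reg},\,K^*\cap V_j^{\rm reg}\big)\,,
\]
where $V_j^{\rm reg}$ is the regular part of $V_j$. For the Laplacian, we write $\tau_\Delta(K,D)$.
\end{definition}

Dilations preserve each $V_j$, so $\tau_P(\lambda K,\lambda D)=\tau_P(K,D)$. We have $\tau_P(K,D)>0$, because $D^*$ is a neighbourhood of $0$ and $|\zeta|^2$ is bounded on $K^*\cap V$.

\section{The width formula}

\begin{theorem}\label{main}
For every system $A$ as above and every convex condenser $(K,D)$, the number $\tau_P(K,D)$ is finite and $\delta(J_{K,D})=\tau_P(K,D)$. That is:
\[
-\log d_n(J_{K,D})\sim\bigg(\frac{N!\,n}{\tau_P(K,D)}\bigg)^{1/N},\qquad H_\eps(J_{K,D})\sim\frac{2\,\tau_P(K,D)}{(N+1)!}\,\Big(\log\frac1\eps\Big)^{N+1}.
\]
\end{theorem}

Theorem~\ref{ZN} cannot be applied on $V$, which is in general singular and non-reduced. We will remove a hypersurface from $V$, and then get rid of the poles so created by a truncation.

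\subsection{Preliminaries}

We first describe the quotient $\cO^p/\tA\,\cO^p$ by residues. This is an elementary instance of the Noetherian operators of Ehrenpreis and Palamodov.

Since $P(1,0,\dots,0)\neq0$, the irreducible factors of $P$ can be taken monic in $\zeta_0$. Let $g_0(\zeta')$ be the discriminant, in $\zeta_0$, of the product of the distinct factors. It is a non-zero homogeneous polynomial. If $\zeta\in V_j$ and $g_0(\zeta')\neq0$, then $V_j$ is a smooth graph over $\zeta'$ near $\zeta$, and $P(\cdot,\zeta')$ has a zero of order exactly $m_j$ at $\zeta_0$.

For a $\C^p$-valued $F$, holomorphic near such a point, consider the principal part at $z=\zeta_0$ of:
\begin{equation}\label{mero}
z\mapsto\tA(z,\zeta')^{-1}F(z,\zeta')\,.
\end{equation}
Its $pm_j$ coefficients are obtained from the $pm_j$ Taylor coefficients of $F(\cdot,\zeta')$ of order $<m_j$ by a matrix $\Gamma_j(\zeta)$. This matrix has rank $m_j$: by the Smith normal form, the germs of one variable divisible by $\tA(\cdot,\zeta')$ have codimension $m_j$. Its entries are Laurent coefficients of $\tA^{-1}$; they and the minors of $\Gamma_j$ are homogeneous rational functions on $V_j$, without poles where $g_0\neq0$.

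For each $j$, choose a minor of order $m_j$ which is not identically zero. Its zeros lie in an algebraic cone of dimension $<N$. So there is a non-zero homogeneous multiple $g(\zeta')$ of $g_0$ such that, for each $j$, the chosen minor does not vanish on:
\[
V_j^\circ=V_j\cap\{g\neq0\}\,.
\]
Let $\cN_jF\colon V_j^\circ\to\C^{m_j}$ consist of the coefficients given by the rows of that minor, and $\cN F=(\cN_1F,\dots,\cN_qF)$. Then $\cN_jF$ determines the whole principal part, linearly and with holomorphic coefficients. The operator $\cN$ differentiates only in $\zeta_0$, so it commutes with multiplication by $g$.

For $E$ as in Lemma~\ref{fanta}, the manifold $E^*\cap V_j^\circ$ is Stein. It is connected, because $V_j^\circ$ is connected and invariant under dilations, and $E^*$ is a star-shaped neighbourhood of $0$. We may replace $V_j^{\rm reg}$ by $V_j^\circ$ in the definition of $\tau_P$.
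\smallskip

\noindent{\bf Remark.} For the Laplacian and $N\geq2$, $\cN F$ is just the restriction of $F/(2\zeta_0)$ to $Q\cap\{g\neq0\}$. If we take $g$ divisible by $\zeta_1+i\zeta_2$, the coordinates $(\zeta_0,\zeta_1+i\zeta_2,\zeta_3,\dots,\zeta_N)$ identify this manifold with a domain of $\C^N$.

\begin{lemma}\label{division}
Let $W\subseteq\C^{N+1}$ be a Stein open set. The map:
\[
\cN\colon\cO(W)^p\to\prod_j\cO(W\cap V_j^\circ)^{m_j}
\]
has kernel $\tA\,\cO(W)^p$ and closed range. It is onto if $g$ has no zero in $W$.
\end{lemma}
\begin{proof}
Around a point of $V\cap W$, take a polydisk $U_0\times U'\Subset W$ such that $P\neq0$ on $\partial U_0\times\overline{U'}$. On this polydisk, put:
\[
F^\flat(\zeta)=F(\zeta)-\frac{\tA(\zeta)}{2\pi i}\int_{\partial U_0}\frac{\tA(z,\zeta')^{-1}F(z,\zeta')}{z-\zeta_0}\,dz\,.
\]
Then $F^\flat$ is holomorphic and $\cN F^\flat=\cN F$. By the residue theorem, $\tA^{-1}F^\flat$ is the sum of the principal parts of \eqref{mero} in $U_0$. So, where $gP\neq0$, $F^\flat$ is a linear combination of values of $\cN F$, with locally bounded coefficients. In particular $\cN F=0$ forces $F^\flat=0$, which identifies the kernel, both locally and globally.

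It follows that a family $f$ which is \emph{locally} of the form $\cN F$, near each point of $V\cap W$, defines a section of $\cO^p/\tA\,\cO^p$ over $W$. By Cartan's Theorem~B, $f$ is then in the range of $\cN$.

If $\cN F_k\to f$, the functions $F_k^\flat$ converge locally uniformly off $\{gP=0\}$, hence on the whole polydisk, by the maximum principle. So $f$ is locally of the form $\cN F$, and the range is closed. Finally, near a point where $g\neq0$, the chosen minor is invertible. There, every $f$ equals $\cN F$ for some $F$ polynomial in $\zeta_0$.
\end{proof}

\begin{lemma}\label{test}
Let $D\ni0$ be a bounded domain and $S_j\subset(\overline D)^*\cap V_j^\circ$ be compact. For $\zeta\in S_j$, each component of $F\mapsto\cN_jF(\zeta)$ coincides on polynomials with $\langle u,\cdot\rangle$, for some $u\in\cH^\infty(D)$ whose norm is bounded independently of $\zeta$.
\end{lemma}
\begin{proof}
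Such a component is the residue at $z=\zeta_0$ of $(z-\zeta_0)^k\,[A(z,\zeta')^{-1}e]\cdot F(z,\zeta')$, where $k\geq0$ and $e$ is a coordinate vector. Put:
\[
u(x)=\mathop{\rm Res}_{z=\zeta_0}\ (z-\zeta_0)^k\,\Phi\big((z,\zeta'),x\big)\,A(z,\zeta')^{-1}e\,.
\]
This is a combination of derivatives of $\Phi(\zeta,x)$ in $\zeta_0$, with coefficients continuous in $\zeta$. It is thus bounded on $S_j\times\overline D$, and it represents the component, by \eqref{pairing}. Lastly, $A(\partial)u$ is the residue of the holomorphic function $m!\,(z-\zeta_0)^k\Phi^{m+1}e$, so it vanishes.
\end{proof}

Given admissible domains $Y_j\Subset V_j^\circ$ and non-pluripolar compact sets $S_j\subset Y_j$, we write $S=\bigcup_jS_j$, and we denote by $\cR$ the direct sum of the maps $\cR_{S_j,Y_j}$, each repeated $m_j$ times. Theorem~\ref{ZN} and Lemma~\ref{entropy} give:
\begin{equation}\label{sum}
\delta(\cR)=\sum_jm_j\,\tau(S_j,Y_j)\,.
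\end{equation}

\subsection{Minoration}

\begin{proposition}\label{mino}
For every convex condenser and every $\lambda>1$, we have:
\[
\delta^-(J_{K,D})\geq\tau_P(\lambda^{-1}K,\lambda D)\,.
\]
\end{proposition}
\begin{proof}
Let $E=\lambda^{-1}K$, and let $S_j$ be any non-pluripolar compact subset of $(\lambda D)^*\cap V_j^\circ$. As $E$ is interior to $K$, \eqref{analytic} and Lemma~\ref{fanta} give a compact set $\Sigma\subset E^*$ such that:
\[
|\langle u,F\rangle|\leq C\,\|u\|_{L^2(K)}\|F\|_\Sigma
\]
for $u\in\cH^\infty(D)$ and polynomial $F$. We enlarge $\Sigma$ so that it is polynomially convex and contains $S$ in its interior.

The Riesz theorem, in the closure of $\cH^\infty(D)$ in $L^2(K)^p$, gives a measure $\mu_F$ on $K$, linear in $F$, with $\int u\cdot d\mu_F=\langle u,F\rangle$. Using Lemma~\ref{test}, we get:
\begin{equation}\label{muF}
\|\mu_F\|\leq C\,\|F\|_\Sigma\,,\qquad\|\cN F\|_S\leq C\,\|J^*\mu_F\|\,.
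\end{equation}
By the Oka-Weil theorem, the map $F\mapsto\mu_F$ and these inequalities extend to all $F$ holomorphic near $\Sigma$.

We normalize $g$ so that $|g|\leq1$ on $\Sigma$, and we fix $\kappa\in(0,1)$ with $|g|>\kappa$ on $S$. We also fix Stein open sets such that $\Sigma\subset W'\Subset W\Subset E^*$. Now let $0<\theta<\kappa/2$, and choose admissible domains $Y_j$ with:
\[
V_j\cap\overline W\cap\{|g|\geq\theta/3\}\subset Y_j\Subset E^*\cap V_j^\circ\,.
\]
From now on the constants may depend on $\theta$, but $\kappa$ does not.

Let $f\in\bigoplus_jH^\infty(Y_j)^{m_j}$. By Lemma~\ref{division}, $f=\cN H$ on the Stein set $W\cap\{|g|>\theta/3\}$, for some holomorphic $H$. The map $\zeta\mapsto(\zeta,1/g)$ embeds this set as a closed submanifold of $W\times\{|w|<3/\theta\}$. By Theorem~B, $H(\zeta)=\tilde H(\zeta,1/g)$, with $\tilde H$ holomorphic on that product.

In particular, there are holomorphic square integrable maps $\tilde H$ on $W'\times\{|w|<2/\theta\}$ such that:
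\[
\cN\big[\tilde H(\zeta,1/g)\big]=f\quad\text{on }V\cap W'\cap\{|g|>\theta/2\}\,.
\]
We take the one of least $L^2$ norm. It depends linearly on $f$, and continuously by the closed graph theorem. Writing $\tilde H=\sum_kH_k(\zeta)w^k$, we have by Cauchy's inequalities:
\[
\|H_k\|_\Sigma\leq C\,\theta^k\|f\|\,.
\]

For an integer $l\geq0$, we truncate and clear the denominators:
\[
F_l=\sum_{k\leq l}g^{l-k}H_k\in\cO(W')^p\,.
\]
Then $\|F_l\|_\Sigma\leq C\|f\|$, so the operators $B_l\colon f\mapsto\mu_{F_l}$ are bounded uniformly in $l$. On the neighbourhood $\Sigma\cap\{|g|>\kappa\}$ of $S$, we have:
\[
|\tilde H(\zeta,1/g)-g^{-l}F_l|\leq C\,(\theta/\kappa)^l\|f\|\,.
\]
We apply $\cN$, which commutes with $g$. By Cauchy's inequalities and \eqref{muF}:
\[
\|\cR f\|\leq C\,\kappa^{-l}\|J^*B_lf\|+C\,(\theta/\kappa)^l\|f\|\,.
\]
Hence, by \eqref{compare}, for all $n$ and $l$:
\begin{equation}\label{trunc}
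c_n(\cR)\leq C\,\kappa^{-l}c_n(J^*)+C\,(\theta/\kappa)^l\,.
\end{equation}

Given $t$ large, take the least $l$ for which the last term is at most $\e^{-t}/2$. Then $\kappa^{-l}\leq C\e^{\eta t}$, where $\eta=\log(1/\kappa)/\log(\kappa/\theta)$, and \eqref{trunc} gives:
\[
\nu_{\cR}(t)\leq\nu_{J^*}\big((1+\eta)t+C\big)\,.
\]
By \eqref{sum}:
\[
(1+\eta)^N\delta^-(J)\geq\sum_jm_j\,\tau(S_j,Y_j)\geq\sum_jm_j\,\tau(S_j,E^*\cap V_j^\circ)\,.
\]
We let $\theta\to0$, so that $\eta\to0$, and we take the supremum over the sets $S_j$.
\end{proof}

\subsection{Majorization}

Here the convexity of $K$ is needed only for the last assertion.

\begin{proposition}\label{majo}
Let $D\ni0$ be a bounded convex domain, $\lambda>1$ and $E=\lambda^{-1}\overline D$. There are non-pluripolar compact sets $S_j\subset E^*\cap V_j^\circ$ such that, for every compact set $K\subseteq E$ and all admissible domains $Y_j$ with $S_j\subset Y_j\Subset K^*\cap V_j^\circ$:
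\[
\delta^+(J_{K,D})\leq\sum_jm_j\,\tau(S_j,Y_j)<\infty\,.
\]
In particular, if $(K,\lambda^{-1}D)$ is a convex condenser, then $\delta^+(J_{K,D})\leq\tau_P(K,\lambda^{-1}D)$.
\end{proposition}
\begin{proof}
By \eqref{analytic} and Lemma~\ref{fanta}, the functionals $\langle u,\cdot\rangle$, for $u$ in the unit ball of $\cH^\infty(D)$, are equicontinuous on $\cO(E^*)^p$. By \eqref{pairing} and the density of the polynomials, they vanish on $\tA\,\cO(E^*)^p$. By Lemma~\ref{division} and the open mapping theorem, $\cN$ is a topological embedding of the quotient by this subspace. Hence there are compact sets $S_j\subset E^*\cap V_j^\circ$, which we may take non-pluripolar, such that:
\begin{equation}\label{dominate}
|\langle u,F\rangle|\leq C\,\|u\|_D\,\|\cN F\|_S\,,\qquad F\in\cO(E^*)^p\,.
\end{equation}

For a $\C^p$-valued measure $\mu$ on $K$, the function $\hat\mu(\zeta)=\int\Phi(\zeta,x)\,d\mu(x)$ is holomorphic on $K^*\supseteq E^*$, and $\langle u,\hat\mu\rangle=\int u\cdot d\mu$. The operator $B\colon\mu\mapsto\cN\hat\mu$ is bounded into $\bigoplus_jH^\infty(Y_j)^{m_j}$, and \eqref{dominate} gives $\|J^*\mu\|\leq C\|\cR B\mu\|$. The first assertion follows from \eqref{compare} and \eqref{sum}.

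For the second one, let $Y_j$ increase to $K^*\cap V_j^\circ$, and use Lemma~\ref{exhaust} and the inclusion $S_j\subset(\lambda^{-1}D)^*$.
\end{proof}

\subsection{Equality}

As in \cite{LQR}, the two bounds meet because a segment is not thin at its endpoint.

\begin{proposition}\label{cont}
For every convex condenser, there are numbers $\omega_\lambda$, tending to $1$ as $\lambda\downarrow1$, such that:
\[
\omega_\lambda^N\,\tau_P(K,\lambda^{-1}D)\leq\tau_P(K,\lambda D)\leq\tau_P(K,D)\leq\tau_P(K,\lambda^{-1}D)\,.
\]
\end{proposition}
\begin{proof}
Only the first inequality needs a proof. By Lemma~\ref{compact}, there is a closed disk $U=\{|s-1|\leq\eta\}$, with $0<\eta<1$, such that $U\cdot(D^*\cap V)\subset K^*$. For $\lambda$ near $1$, let $\omega_\lambda$ be the harmonic measure of the segment $I=[1-\eta,1/\lambda]$ in $U\setminus I$, seen from the point $\lambda$. The tip of a slit is a regular boundary point, so comparison with the slit disk of center $1/\lambda$ and radius $\eta/2$ shows that $\omega_\lambda\to1$.

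Fix $j$ and put $M=K^*\cap V_j^\circ$. Every compact subset of $\lambda D^*\cap V_j^\circ$ is of the form $\lambda L$, with $L\subset D^*\cap V_j^\circ$ compact. Since $D^*$ is star-shaped, $L'=I\cdot L$ is a compact subset of $\lambda^{-1}D^*\cap V_j^\circ$.

Let $Y\Subset M$ be admissible and contain $U\cdot L$. If $v\leq0$ is {\it psh} on $Y$ and $v\leq-1$ on $L'$, the two-constants theorem, applied to $s\mapsto v(s\zeta)$ for $\zeta\in L$, gives $v\leq-\omega_\lambda$ on $\lambda L$. Therefore $u_{L',Y}\leq\omega_\lambda\,u_{\lambda L,Y}$, and the comparison principle (\cite{BT}) yields:
\[
\omega_\lambda^N\,\tau(\lambda L,Y)\leq\tau(L',Y)\,.
\]
We let $Y$ increase to $M$, take the supremum over $L$, and sum over $j$ with the weights $m_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\lambda>1$ near $1$, Propositions~\ref{mino} and~\ref{majo} give:
\[
\tau_P(K,\lambda^2D)\leq\delta^-(J)\leq\delta^+(J)\leq\tau_P(K,\lambda^{-1}D)\,,
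\]
and $\delta^+(J)<\infty$. By Proposition~\ref{cont}, the extreme terms are finite and tend to $\tau_P(K,D)$ as $\lambda\downarrow1$. The statement on entropy follows from Lemma~\ref{entropy}.
\end{proof}

\subsection{Consequences of the width formula}

\noindent{\bf Examples}

{\bf 1.} If $\zeta\in Q$, the map $x\mapsto\zeta\cdot x$ sends the ball of radius $r$ onto the disk of radius $r|\zeta|/\sqrt2$. So the dual of a pair of concentric balls is a pair of concentric balls of $Q$, and $\tau_\Delta=2\,[\log(R/r)]^{-N}$. The factor $2$ in \eqref{balls} is the degree of $Q$.

{\bf 2.} In $\R^3$, a non-zero point $a+ib$ of $Q$ corresponds to the line $\{a\cdot x=1,\ b\cdot x=0\}$, oriented by $a\wedge b$. Moreover $\sigma(z)=(z_1^2-z_2^2,\,i(z_1^2+z_2^2),\,2z_1z_2)$ identifies $Q$ with $\C^2/\{\pm1\}$. Extremal functions of symmetric condensers are even, so pulling back by $\sigma$ doubles the capacity. For every convex condenser of $\R^3$, we get a formula involving an ordinary condenser of $\C^2$:
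\[
-\log d_n(K,D)\sim4\pi\sqrt{\frac{n}{{\rm Cap}\,\big(\sigma^{-1}(D^*),\sigma^{-1}(K^*)\big)}}\ \cdot
\]

{\bf 3.} We have $\tau_P=k\,\tau_\Delta$ for the operator $\Delta^k$, and $\tau_P=(N+1)\,\tau_\Delta$ for the Lam\'e system of elasticity, whose determinant is a constant multiple of $(\zeta\cdot\zeta)^{N+1}$.

{\bf 4.} Let $\varphi$ be a M\"obius map with pole outside $\overline D$. The Kelvin transform changes the sup-norms by bounded factors only. Hence the limit \eqref{problem} exists for $(\varphi(K),\varphi(D))$, which need not be convex, and equals that of the convex condenser $(K,D)$.
\medskip

The theorem also gives the asymptotically optimal length of the far-field expansions used in multipole methods, for instance when $K$ and $D$ are concentric cubes.

\begin{corollary}
Let $N\geq2$ and let $(K,D)$ be a convex condenser. Let $r(\eps)$ be the least $r$ for which there are $f_k\in\mathcal C(K)$ and functions $h_k$ such that:
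\[
\Big|\,|x-y|^{1-N}-\sum_{k=1}^rf_k(x)\,h_k(y)\Big|\leq\eps\qquad\text{for all }x\in K,\ y\notin D\,.
\]
Then $r(\eps)\sim\tau_\Delta(K,D)\,|\log\eps|^N/N!$ as $\eps\to0$.
\end{corollary}
\begin{proof}
We have to estimate the widths of the set of functions $G_y=|\cdot-y|^{1-N}$, $y\notin D$. For $\lambda>1$, they are harmonic and uniformly bounded on $\lambda^{-1}D$. Conversely, let $\chi$ be a smooth cut-off function supported in $\lambda D$ and equal to $1$ on $D$. If $u$ is harmonic and $|u|\leq1$ on $\lambda D$, then on $K$ it is a constant multiple of $\int G_y\,\Delta(\chi u)(y)\,dy$, where $\Delta(\chi u)$ vanishes on $D$ and has $L^1$ norm at most $C$. So the widths lie between $C^{-1}d_n(K,\lambda D)$ and $C\,d_n(K,\lambda^{-1}D)$. We conclude with Theorem~\ref{main} and Proposition~\ref{cont}.
\end{proof}

\subsection{A star-shaped counterexample}

By Theorem~\ref{ZN}, the holomorphic widths in a ball have an exact rate for every non-pluripolar compact set. The harmonic case is different.

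\begin{theorem}\label{counter}
Let $N\geq2$. There are a ball $D\subset\R^{N+1}$ and a compact set $K\subset D$, which is the closure of a star-shaped domain, such that neither $n^{-1/N}\log d_n(K,D)$ nor $H_\eps(J_{K,D})/|\log\eps|^{N+1}$ has a limit.
\end{theorem}

Here $A$ is the Laplacian, $V^\circ=Q\cap\{g\neq0\}$, and $D$ is the ball of center $0$ and radius $R>4$. We write $J_K$, $\nu_K$ and $\delta^\pm(K)$ for $J_{K,D}$ and the associated quantities. Intersecting subspaces shows that $\delta^+(K\cup K')\leq\delta^+(K)+\delta^+(K')$. Let $E$ be the closed unit ball of the hyperplane $\{x_0=0\}$.

The idea is that $E$ sees only half of the harmonic functions, and that needles very close to $E$ reveal the other half at prescribed scales only. We use two lemmas, proved afterwards.

\begin{lemma}\label{needle}
Let $y\in D$, and let $I_\eps$ be the closed $\eps$-neighbourhood of the segment $I=[0,y]$. Then $\delta^+(I_\eps)\to0$ as $\eps\to0$.
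\end{lemma}

\begin{lemma}\label{net}
There are a constant $b>1$ and finite sets $X_k$, $k\geq1$, all independent of $R$, such that the Hausdorff distance from $X_k$ to $E$ is at most $2^{-k}$, and $\|u\|_D\leq(bR)^k\|u\|_{X_k}$ for every harmonic polynomial $u$ of degree $\leq k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{counter}]
A harmonic function with $\|u\|_D\leq1$ differs from its Taylor polynomial of degree $k$ by at most $Ck^NR^{-k}$ on $E$. The restrictions of these polynomials to $E$ span a space of dimension at most $\binom{k+N}{N}\sim k^N/N!$. Hence $\delta^+(E)\leq\alpha$, where $\alpha=(\log R)^{-N}$. We fix $R$ large, and then $\gamma>0$, so that:
\[
\alpha+\gamma<2\,[\log(bR)]^{-N}\,.
\]

Start with $K_0=\emptyset$ and $k_0=0$. Suppose that $K_{j-1}$ is built, with $\delta^+(K_{j-1})<\gamma$. Since $\delta^+(K_{j-1}\cup E)<\alpha+\gamma$, there is $k_j>k_{j-1}$ such that $t_j=k_j\log2$ satisfies:
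\begin{equation}\label{few}
N!\,\nu_{K_{j-1}\cup E}(t_j)\leq(\alpha+\gamma)\,t_j^N\,.
\end{equation}
Let $U_j$ be the open $\eps_j$-neighbourhood of the union of the segments $[0,y]$, $y\in X_{k_j}$, and $K_j=K_{j-1}\cup\overline{U_j}$. By Lemma~\ref{needle}, we can take $\eps_j\leq2^{-k_j}$ so small that $\delta^+(K_j)<\gamma$. The set $\bigcup_jU_j$ is a star-shaped domain contained in the ball of radius $2$. Let $K$ be its closure.

Every point of $K\setminus K_{j-1}$ is at distance at most $2\e^{-t_j}$ from $E$. By the interior gradient estimate:
\[
\|u\|_K\leq\|u\|_{K_{j-1}\cup E}+C\,\e^{-t_j}\|u\|_D\,,
\]
with $C$ independent of $j$. By \eqref{compare}, $\nu_K(t_j-\log(1+C))\leq\nu_{K_{j-1}\cup E}(t_j)$, and \eqref{few} gives $\delta^-(K)\leq\alpha+\gamma$.

On the other hand, $K\supset X_{k_j}$. Let $n_j\sim2k_j^N/N!$ be the dimension of the space of harmonic polynomials of degree $\leq k_j$. This space meets non-trivially every subspace of codimension $<n_j$, so $c_{n_j}(J_K)\geq(bR)^{-k_j}$, by Lemma~\ref{net}. Therefore:
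\[
\delta^+(K)\geq2\,[\log(bR)]^{-N}>\delta^-(K)\,.
\]
As $\delta^+(K)$ is finite, Lemma~\ref{entropy} gives the assertion on entropy as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{needle}]
We may assume that $y\neq0$. Take $\lambda>1$ with $I\subset\lambda^{-1}D$, and let $S$ be given by Proposition~\ref{majo}. It is a compact subset of:
\[
M=I^*\cap V^\circ=\{\zeta\in V^\circ\,;\ \zeta\cdot y\notin[1,\infty)\}\,.
\]
The fibers of $\zeta\mapsto\zeta\cdot y$ in $M$ are quasi-projective varieties. By Liouville's theorem, a bounded {\it psh} function $v$ on $M$ is constant on their irreducible components. Hence, off a proper analytic subset, $v$ is locally a function of the single variable $\zeta\cdot y$. As $N\geq2$, we get $(dd^cv)^N=0$, and so $\tau(S,M)=0$.

By Lemma~\ref{exhaust}, there are admissible domains $Y$, with $S\subset Y\Subset M$, for which $\tau(S,Y)$ is arbitrarily small. For $\eps$ small, we have $\overline Y\subset I_\eps^*$, and Proposition~\ref{majo} gives $\delta^+(I_\eps)\leq\tau(S,Y)$.
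\end{proof}

\begin{proof}[Proof of Lemma~\ref{net}]
Let $|u|_1$ be the sum of the moduli of the coefficients of $u$. With $u_0=u(0,\cdot)$ and $u_1=\partial_0u(0,\cdot)$, we have:
\[
u=\sum_{l\geq0}(-\Delta_{x'})^l\bigg[\frac{x_0^{2l}}{(2l)!}\,u_0+\frac{x_0^{2l+1}}{(2l+1)!}\,u_1\bigg]\,.
\]
In degree $\leq k$, the operator $\Delta_{x'}$ has norm at most $k^2$ for $|\,.\,|_1$, so $|u|_1\leq\e^k(|u_0|_1+|u_1|_1)$. By the Bernstein-Walsh and Cauchy inequalities, there is $C_0\geq1$, depending only on $N$, such that:
\[
|u|_1\leq C_0^k\max(\|u\|_E,\|\partial_0u\|_E)\,.
\]
Let $h=(8C_0)^{-k}/4$, let $X\subset E$ be a finite $h$-net of $E$, and let $X_k$ be the union of $X$ and its translate by $(h,0,\dots,0)$. On the ball of radius $2$, the first and second derivatives of $u$ in unit directions are bounded by $8^k|u|_1$. Taylor's formula then gives:
\[
\max(\|u\|_E,\|\partial_0u\|_E)\leq2h^{-1}\|u\|_{X_k}+2h\,8^k|u|_1\,.
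\]
Since $2h\,(8C_0)^k=1/2$, we obtain $|u|_1\leq16\,(8C_0^2)^k\|u\|_{X_k}$. As $\|u\|_D\leq R^k|u|_1$, we can take $b=128\,C_0^2$.
\end{proof}

\end{document}
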